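# Private Misra–Gries Summaries with the Noise of an Exact Histogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the release of a histogram under $(\varepsilon,\delta)$-differential privacy when only about $k$ counters can be stored and each user holds up to $m$ items. Known mechanisms for merged Misra–Gries sketches add noise proportional to $\sqrt k$, even when $m=1$. For a single stream the known bound is $\min(m,\sqrt k)$. An exact histogram needs only $\sqrt m$, and Lebeda and Tětek asked whether a sketch with the Misra–Gries error can match this.

We show that it can, even after arbitrarily many merges. Our summary has $k+O(m\log(1/\delta)\log(n/\delta)/\varepsilon)$ counters on inputs of size $n$, and it always meets the Misra–Gries error bound. Any private mechanism for exact histograms can be applied to it, at an additive privacy cost of $(\varepsilon,\delta)$. For a single stream of $N$ items we also give a deterministic sketch with $O(k)$ counters and the same error. Its $\ell_2$ sensitivity is $(1+o(1))\sqrt m$ when $k\gg m\log^2(N/k)$.

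## 1 Introduction

A histogram of search queries, words or URLs is sparse, but it may still be too large to store. A common remedy is the Misra–Gries sketch [18]. It keeps $k$ counters and underestimates each count by at most $N/(k+1)$, where $N$ is the total count. Sketches from different machines can be merged without weakening this guarantee [1].

An exact sparse histogram is released privately by adding noise to its non-zero counts and discarding the small results [13, 21]. If each user holds at most $m$ distinct items, Gaussian noise proportional to $\sqrt m$ suffices. A sketch is harder to release, because one user can trigger a decrement that changes all $k$ counters [5].

Lebeda and Tětek [15] removed the dependence on $k$ for a single stream, with noise linear in $m$. For merged sketches, and for their user-level variant of the sketch, they obtained $\ell_2$ sensitivity $\sqrt k$. They left open whether a sketch with the Misra–Gries error can be released with the noise of the non-streaming setting.

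Lebeda and Retschmeier [14] model these sketches as *$k$-sparse monotonic histograms*. They show that correlated Gaussian noise lowers both the noise and the threshold by up to a factor of two. The factor $\sqrt k$ is unavoidable in that model, since the model contains $k$ arbitrary counting queries [20]. To remove it, one has to use more about how the sketch is built.

> **Question:** Is there a mergeable summary with the space and accuracy of Misra–Gries that needs no more noise than an exact histogram?

### 1.1 Our Contribution

We give such a summary whenever $k$ exceeds $m$ by a factor of $\mathrm{polylog}(n/\delta)/\varepsilon$.

**A mergeable summary.** Misra–Gries decrements all counters when more than $k$ of them are positive. Our summary, *Logistic Misra–Gries* (LMG), instead decrements with a probability that rises smoothly with the number of positive counters.

**Theorem 1.1 (Logistic Misra–Gries, informal).** *On inputs of size at most $n$, LMG keeps*
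$$k+O\!\left(\frac m\varepsilon\log\frac1\delta\log\frac n\delta\right)$$
*counters. It can be merged along any fixed tree and always meets the error bound of a Misra–Gries sketch of size $k$. Applying any $(\varepsilon',\delta')$-DP mechanism for exact histograms to the merged summary is $(\varepsilon+\varepsilon',\delta+\delta')$-DP. The mechanism is calibrated to $m$ items per user if users arrive in batches, and to $2m$ if a user can be inserted anywhere in a stream.*

For large $k$, the additional counters and the additional privacy cost can both be made lower-order terms.

The proof rests on one observation. Run the summary on two neighboring inputs with the same coin outcomes. The coin biases differ only because some counters are zero in one run and positive in the other. A decrement reduces the difference in each such counter by one. Thus a user's influence is used up as it affects decrements, and we show that this makes the *entire sequence of decrements* private. Given that sequence, the items no longer interact.

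**A deterministic sketch.** For a single stream, randomness is not needed and the space does not depend on the privacy parameters.

**Theorem 1.2 (Clocked sketch, informal).** *There is a deterministic streaming sketch with $5k+2$ counters, the error bound of a Misra–Gries sketch of size $k$, and $\ell_2$ sensitivity $\sqrt m+O(m\log(2+N/k)/\sqrt k)$.*

The table compares these results with earlier ones. All rows have the same sketching error, and $\tilde O$ hides logarithms of $n$ and $1/\delta$.

| Summary | Input | Counters | Noise scales with |
|---|---|---|---|
| Misra–Gries [15] | one stream | $k$ | $m$ |
| Merged or privacy-aware Misra–Gries [15] | merged streams | $k$ | $\sqrt k$ |
| The same, with correlated noise [14] | merged streams | $k$ | $(\sqrt k+1)/2$ |
| **Theorem 3.6** | merged batches | $k+\tilde O(m/\varepsilon)$ | $\sqrt m$ |
| **Theorem 4.1** | merged streams | $k+\tilde O(m/\varepsilon)$ | $\sqrt{2m}$ |
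| **Theorem 5.1**, for $k\gg m\log^2(N/k)$ | one stream | $5k+2$ | $(1+o(1))\sqrt m$ |

**Related techniques.** Charging an individual only for the events they influence goes back to the private set cover algorithm of Gupta et al. [10]. Kaplan, Mansour and Stemmer [12] and Cohen and Lyu [6] developed sparse vector techniques on this principle, in which the algorithm deletes records that have contributed too often. Our Theorem 3.5 is of the same type. The new point is that the Misra–Gries decrement already performs the deletion.

The random blocks of Section 4 follow Andersson et al. [2]. The deterministic sketch is built from Lossy Counting [16] and SpaceSaving [17]. Private linear sketches [19] are also mergeable, but they spend an extra logarithmic factor in space to control all errors at once.

**Organization.** Section 2 gives the model and background. Section 3 presents and analyzes LMG, and Section 4 extends it to streams. Section 5 gives the deterministic sketch. Sections 6 and 7 contain a numerical comparison and extensions, and Section 8 lists open problems.

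## 2 Preliminaries and Background

Items come from a countably infinite universe $\mathcal U$. A user is a vector $v\in\{0,1\}^{\mathcal U}$ with $\|v\|_0\le m$, where $\|\cdot\|_0$ counts non-zero entries. The histogram $H$ is the sum of all users, and $N=\|H\|_1$. For a vector $x$ and a scalar $\theta$, the vector $(x-\theta)_+$ has entries $\max(x_i-\theta,0)$.

Let $R_j(H)$ be the sum of all but the $j$ largest entries of $H$. For an integer $k\ge1$, define
$$E_k(H)=\min_{0\le j\le k}\frac{R_j(H)}{k+1-j}\le\frac N{k+1}.$$
The *Misra–Gries error bound* for a summary $c$ is $H_i-E_k(H)\le c_i\le H_i$ for all $i$. This is the tail form of the guarantee [4].

We write $A\approx_{\varepsilon,\delta}A'$ if $\Pr[A\in S]\le e^\varepsilon\Pr[A'\in S]+\delta$ for all events $S$, and likewise with $A$ and $A'$ exchanged. An algorithm is $(\varepsilon,\delta)$-differentially private (DP) if its outputs on neighboring inputs satisfy this relation.

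**Definition 2.1 (Merge plan).** A *merge plan* is a finite rooted tree, fixed independently of the data. An input gives each node $u$ a possibly empty batch of users, with histogram $h_u$. Two inputs are *neighboring* if one is obtained by adding a user to one batch of the other. The *size* of an input is $N$ plus the number of nodes.

We assume a public upper bound $n$ on the size. As in [14] and the trusted-aggregator setting of [15], intermediate summaries are not published.

**Definition 2.2 (Histogram mechanism).** An *$(m,\varepsilon,\delta)$-histogram mechanism* is a randomized map $M$ such that $M(x)\approx_{\varepsilon,\delta}M(x+v)$ for all finitely supported $x\in\mathbb N^{\mathcal U}$ and all $v\in\{0,1\}^{\mathcal U}$ with $\|v\|_0\le m$.

We use two standard facts.

**Lemma 2.3.**

1. *Let $T\approx_{\varepsilon_1,\delta_1}T'$ be discrete, and let $A(t)\approx_{\varepsilon_2,\delta_2}A'(t)$ for every $t$, where $A,A'$ use fresh randomness. Then $(T,A(T))\approx_{\varepsilon_1+\varepsilon_2,\delta_1+\delta_2}(T',A'(T'))$.*
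2. *Let $\varepsilon\le1$ and $A\approx_{\varepsilon,\delta/2}A'$. If $B$ and $B'$ are within total variation distance $\delta/8$ of $A$ and $A'$ respectively, then $B\approx_{\varepsilon,\delta}B'$.*

*Proof.* For (1), fix $S$, let $g(t)=\Pr[(t,A(t))\in S]$, and define $g'$ likewise. Then $g\le\varphi+\delta_2$, where $\varphi=\min(1,e^{\varepsilon_2}g')$. Since $\varphi$ takes values in $[0,1]$,
$$\mathbb E\varphi(T)\le e^{\varepsilon_1}\mathbb E\varphi(T')+\delta_1\le e^{\varepsilon_1+\varepsilon_2}\mathbb Eg'(T')+\delta_1 .$$
The other direction is symmetric. For (2), the additive term is at most $\delta/2+(1+e)\delta/8\le\delta$. ∎

### 2.1 The Gaussian Sparse Histogram Mechanism

The Gaussian Sparse Histogram Mechanism (GSHM) adds independent $\mathcal N(0,\sigma^2)$ noise to each non-zero entry and deletes the results that are at most $\tau$. Wilkins et al. [21] give its exact analysis. We need only a simple bound, which also covers fractional counters.

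**Lemma 2.4.** *Let $\varepsilon,\delta\in(0,1)$. Let $x,x'$ be finitely supported non-negative vectors with $\|x-x'\|_2\le\Delta$, and suppose that each support has at most $s\ge1$ items outside the other. With*
$$\sigma=\frac\Delta\varepsilon\sqrt{2\ln(3/\delta)},\qquad \tau=\sigma\sqrt{2\ln(4s/\delta)},$$
*we have $\mathrm{GSHM}(x)\approx_{\varepsilon,\delta}\mathrm{GSHM}(x')$. If $\|x\|_0\le K$, then with probability at least $1-\delta$ the maximum error on $x$ is at most $\tau+\sigma\sqrt{2\ln(K/\delta)}$.*

*Proof.* Consider the variant that adds noise on the union of the two supports. It satisfies $\approx_{\varepsilon,\delta/2}$ by the standard analysis of the Gaussian mechanism [9, Theorem A.1]. On either input, it differs from the GSHM only if one of at most $s$ zero entries receives noise above $\tau$. This has probability at most $\frac s2e^{-\tau^2/2\sigma^2}=\delta/8$, so Lemma 2.3(2) applies. The error bound follows from a union bound over the $K$ noise values. ∎

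### 2.2 Bounded Noise

Suppose that adding i.i.d. noise supported on $[-r,r]$ to $m$ integer queries of sensitivity one is $(\varepsilon,\delta)$-DP. Add this noise to the non-zero entries of a histogram and delete the results that are at most $r$. A zero entry would never survive, so this is the same as adding noise to every entry and then thresholding. We obtain an $(m,\varepsilon,\delta)$-histogram mechanism with error at most $2r$.

We use two known distributions.

- **Truncated geometric noise** [8]. Let $r=\lceil\ln(1/\delta)/\varepsilon\rceil$ and $\Pr[Z=z]\propto e^{-\varepsilon|z|}$ on $\{-r,\dots,r\}$. Adjacent values have probability ratio at most $e^\varepsilon$, and each endpoint has probability at most $\delta$. Hence $Z\approx_{\varepsilon,\delta}Z-1$.
- **The noise of Dagan and Kur** [7, Theorem 1.1]. For $\varepsilon\le1$ and $\exp(-m/(\log^2m\,\log^4\log m))\le\delta\le1/2$, it handles $m$ queries with $r=O(\sqrt{m\log(1/\delta)}/\varepsilon)$.

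## 3 Algorithmic Framework

Fix $\varepsilon\in(0,1]$, $\delta\in(0,1/20]$ and an integer $D\ge1$. The parameter $D$ bounds the $\ell_1$ distance between the inputs that we want to protect, so for batches we will take $D=m$. Set
$$\eta=\frac{\varepsilon}{D(1+2\ln(2/\delta))},\qquad b=\left\lceil\frac{\ln(8n/\delta)}\eta\right\rceil,\qquad K=k+2b. \tag{1}$$
The decrement probability $p$ is a logistic function $q$ with its tails cut off:
$$q(s)=\frac1{1+e^{-\eta(s-k-b)}},\qquad p(s)=\begin{cases}0&s\le k,\\ q(s)&k<s\le K,\\ 1&s>K.\end{cases}$$
Note that $|p(s)-q(s)|\le e^{-\eta b}\le\delta/(8n)$ for all $s$.

> **Algorithm 1: Logistic Misra–Gries (LMG)**
>
> Visit the nodes in a fixed order, children before parents. At node $u$:
> 1. Set $x\leftarrow h_u+\sum_{u'\text{ child of }u}c_{u'}$.
> 2. Flip a fresh coin that shows heads with probability $p(\|x\|_0)$.
> 3. On heads, set $x\leftarrow(x-1)_+$ and return to step 2.
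> 4. On tails, set $c_u\leftarrow x$.
>
> The result $c$ is the summary at the root.

Let $\theta_u$ be the number of decrements at $u$. We call $\theta=(\theta_u)_u$ the *schedule*. A node needs only its own batch and the summaries of its children. Each decrement takes time proportional to the mass it removes, so all decrements together take time $O(N)$.

**Lemma 3.1 (Space and accuracy).** *In every run, $\|c_u\|_0\le K$ for all $u$, and $H_i-\sum_u\theta_u\le c_i\le H_i$ for all $i$. Moreover, $\sum_u\theta_u\le E_k(H)$.*

*Proof.* Tails is impossible while $\|x\|_0>K$. Each decrement removes at most one occurrence of each item, which gives the bounds on $c_i$. Each decrement also removes occurrences of at least $k+1$ distinct items, and at least $k+1-j$ of these are outside the $j$ most frequent items of $H$. Hence $(k+1-j)\sum_u\theta_u\le R_j(H)$. ∎

### 3.1 Two Runs with the Same Schedule

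Any schedule $\theta$ can be *replayed* on any input $h$, by prescribing $\theta_u$ heads followed by one tail at each node $u$. The resulting summaries satisfy
$$c_u(h,\theta)=\Big(h_u+\sum_{u'\text{ child of }u}c_{u'}(h,\theta)-\theta_u\Big)_+ . \tag{2}$$

**Lemma 3.2.** *If $h'_u\ge h_u$ for all $u$, then for every schedule $\theta$ and node $u$,*
$$0\le c_u(h',\theta)-c_u(h,\theta)\le\sum_{u'\text{ in the subtree of }u}(h'_{u'}-h_{u'})$$
*holds entrywise.*

*Proof.* Use induction on (2). The map $t\mapsto(t-\theta_u)_+$ is non-decreasing and 1-Lipschitz. ∎

The next lemma shows that the difference between two runs is used up by the decrements it influences.

**Lemma 3.3.** *Let $\sum_u\|h_u-h'_u\|_1\le D$, and replay one schedule on both inputs. Let $s_t$ and $s'_t$ be the values of $\|x\|_0$ in the two runs just before the $t$-th flip. Let $B_t=1$ if that flip is heads and $B_t=0$ otherwise. Then*
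$$|s_t-s'_t|\le D\ \text{ for all }t,\qquad\text{and}\qquad\sum_tB_t\,|s_t-s'_t|\le D .$$

*Proof.* At any moment, a run holds the unread batches, the finished summaries not yet passed to a parent, and the working vector. Let $\Psi$ be the sum of the $\ell_1$ distances between corresponding vectors of the two runs. Initially $\Psi\le D$. Step 1 does not increase $\Psi$, by the triangle inequality, and step 4 does not change it.

For non-negative integers $a,a'$ we have
$$|(a-1)_+-(a'-1)_+|=|a-a'|-\big|\mathbf 1[a>0]-\mathbf 1[a'>0]\big| .$$
A decrement therefore lowers $\Psi$ by the size of the symmetric difference of the two working supports, which is at least $|s_t-s'_t|$. Since $\Psi\ge0$, the second claim follows. For the first, the working vectors $x,x'$ are integral, so $|s_t-s'_t|\le\|x-x'\|_1\le\Psi\le D$. ∎

### 3.2 The Schedule Is Private

Lemma 3.3 controls only the flips that show heads. The two runs may have different biases on any number of flips that show tails. The following inequality lets us charge the privacy loss of both outcomes to heads.

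**Lemma 3.4.** *Let $P$ and $P'$ be Bernoulli distributions with means $1/(1+e^{-z})$ and $1/(1+e^{-z'})$. Let $\lambda\ge4$, and suppose that $\xi=\lambda(z-z')$ satisfies $|\xi|\le1/2$. Then*
$$\mathbb E_{B\sim P}\left[\left(\frac{P(B)}{P'(B)}\right)^{\lambda}e^{-2\xi^2B}\right]\le1 .$$

*Proof.* Write $\mu=P(1)$ and
$$A=\frac{P(0)}{P'(0)}=\frac{1+e^{z'}}{1+e^z}=1-\mu+\mu e^{-\xi/\lambda}.$$
Then $P(1)/P'(1)=e^{\xi/\lambda}A$. Using $1+t\le e^t$, the expectation is
$$A^\lambda\big(1-\mu+\mu e^{\xi-2\xi^2}\big)\le\exp\Big(\mu\big[\lambda(e^{-\xi/\lambda}-1)+e^{\xi-2\xi^2}-1\big]\Big).$$
We show that the square bracket is at most zero. Since $e^t\le1+t+t^2$ for $|t|\le1$, and $\lambda\ge4$,
$$\lambda(e^{-\xi/\lambda}-1)\le-\xi+\xi^2/4 .$$
For $|\xi|\le1/2$ we have $e^{\xi-\xi^2}\le1+\xi$ and $e^{-\xi^2}\le1-\xi^2/2$. Therefore
$$e^{\xi-2\xi^2}-1\le\xi-(1+\xi)\xi^2/2\le\xi-\xi^2/4 .$$
Adding the two bounds completes the proof. ∎

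**Theorem 3.5 (Privacy of the schedule).** *Let $h,h'$ be inputs of size at most $n$ on the same merge plan, with $\sum_u\|h_u-h'_u\|_1\le D$. Then the schedules of Algorithm 1 on $h$ and $h'$ satisfy $\theta\approx_{\varepsilon,\delta}\theta'$.*

*Proof.* First consider the *ideal* algorithm that uses $q$ in place of $p$. On a fixed input, support sizes are bounded, so the probability of tails is bounded away from zero. The ideal algorithm thus halts almost surely. Let $Q$ and $Q'$ be the distributions of its schedule on $h$ and $h'$. Both give positive probability to every schedule.

Run the ideal algorithm on $h$ and replay its flips on $h'$. In the notation of Lemma 3.3, both $s_t$ and $s'_t$ are determined by $B_1,\dots,B_{t-1}$. Let $P_t$ and $P'_t$ be the Bernoulli distributions with means $q(s_t)$ and $q(s'_t)$. Put
$$\lambda=\frac1{2\eta D}=\frac{1+2\ln(2/\delta)}{2\varepsilon}\ge4,\qquad \xi_t=\lambda\eta(s_t-s'_t)=\frac{s_t-s'_t}{2D}.$$
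Lemma 3.3 gives $|\xi_t|\le1/2$ and $\sum_tB_t|\xi_t|\le1/2$. Hence $\sum_tB_t\xi_t^2\le1/4$.

By Lemma 3.4, the products
$$W_j=\prod_{t\le j}\left(\frac{P_t(B_t)}{P'_t(B_t)}\right)^{\lambda}e^{-2\xi_t^2B_t},$$
kept constant after the algorithm halts, form a non-negative supermartingale with $W_0=1$. Its final value is at least $e^{-1/2}(Q(\theta)/Q'(\theta))^\lambda$. Fatou's lemma and Markov's inequality give
$$\Pr_{\theta\sim Q}\big[Q(\theta)>e^\varepsilon Q'(\theta)\big]\le e^{1/2-\lambda\varepsilon}=\delta/2 .$$
The same holds with $h$ and $h'$ exchanged, so $Q\approx_{\varepsilon,\delta/2}Q'$.

The real algorithm makes at most $n$ flips, since there is one tail per node and each head removes mass. Couple it with the ideal algorithm on the same input. As long as they have agreed, the next flip differs with probability at most $\delta/(8n)$. The real and ideal schedules are therefore within total variation distance $\delta/8$, and Lemma 2.3(2) finishes the proof. ∎

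### 3.3 Releasing the Summary

**Theorem 3.6 (Merged batches).** *Run Algorithm 1 with $D=m$ on any merge plan, and let $M$ be any $(m,\varepsilon',\delta')$-histogram mechanism. Then releasing $(\theta,M(c))$ is $(\varepsilon+\varepsilon',\delta+\delta')$-DP on inputs of size at most $n$. Every summary has at most*
$$K=k+O\!\left(\frac m\varepsilon\log\frac1\delta\log\frac n\delta\right)$$
*counters, and $c$ always meets the Misra–Gries error bound.*

*Proof.* Let $h'$ be $h$ with a user $v$ added. Theorem 3.5 applies to the two schedules. For every fixed $\theta$, Lemma 3.2 gives $0\le c(h',\theta)-c(h,\theta)\le v$. This difference is integral, so it is a 0/1 vector with at most $m$ ones. Hence $M(c(h,\theta))\approx_{\varepsilon',\delta'}M(c(h',\theta))$, and Lemma 2.3(1) gives the privacy claim. The other claims follow from Lemma 3.1 and (1). ∎

Because the schedule may be published, the analyst also learns $\sum_u\theta_u$. By Lemma 3.1, this number bounds the sketching error of the actual run.

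## 4 Merging Streams

Now let each leaf of the plan hold a stream of at most $L$ users, where $L$ is public. As in [15], neighboring inputs differ by inserting one user at any position of one stream. We cannot give each user a node of its own, because an insertion would move every later user to a different node. We instead cut the streams into blocks of random length, using the coupling of Andersson et al. [2].

Fix $\varepsilon_0,\delta_0\in(0,1)$ and let $r=\lceil\ln(1/\delta_0)/\varepsilon_0\rceil$. For each stream, draw secret independent lengths $G_1,\dots,G_{L+1}$. Each is distributed as $r+1+Z$, where $Z$ is truncated geometric noise with parameters $(\varepsilon_0,\delta_0)$. Pad the stream with empty users and cut it into consecutive blocks of these lengths.

Replace the leaf by a path of $L+1$ nodes, where node $t$ holds block $t$ and is the child of node $t+1$. Then run Algorithm 1 on the expanded plan, with $n$ bounding the expanded size.

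A machine reading a stream stores one summary and one block, which is at most $K+m(2r+1)$ counters. The empty blocks at the end need not be visited one by one, since the waiting time until the next decrement is geometric.

**Theorem 4.1 (Merged streams).** *Run this algorithm with $D=3m$, and let $M$ be any $(2m,\varepsilon',\delta')$-histogram mechanism. Then releasing $M(c)$ is $(\varepsilon_0+\varepsilon+\varepsilon',\ \delta_0+\delta+\delta')$-DP. The summary $c$ always meets the Misra–Gries error bound.*

*Proof.* Accuracy follows from Lemma 3.1. For privacy, let the stream $X'$ be $X$ with a user $v$ inserted at position $j\le L$. Condition on the block lengths of all other streams.

*Aligning the blocks.* For a vector $g$ of lengths, let $a=a(g)$ be the first index with $g_1+\dots+g_a\ge j$. Let $g^+$ and $g^-$ be obtained by increasing and decreasing $g_{a+1}$ by one. Neither operation changes $a$. Since all $G_t\ge1$, we have $a(G)\le L$.

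Given $a(G)$ and $G_1,\dots,G_{a(G)}$, the remaining lengths are fresh samples. Hence $G\approx_{\varepsilon_0,\delta_0}G^-$. The run on $X$ uses the lengths $G$, and the run on $X'$ uses $(G^-)^+=G$. By Lemma 2.3(1), it suffices to prove the following for each possible value $g$ of $G$ or $G^-$: the outputs on $X$ cut by $g$ and on $X'$ cut by $g^+$ satisfy $\approx_{\varepsilon+\varepsilon',\delta+\delta'}$.

Let $\bar v$ be the last user, possibly empty, in block $a$ of $X$. The two sequences of blocks agree except for
$$h'_a=h_a+v-\bar v,\qquad h'_{a+1}=h_{a+1}+\bar v .$$
Their total $\ell_1$ distance is at most $3m$, so Theorem 3.5 applies to their schedules.

*Comparing the summaries.* Fix a schedule $\theta$ and an item $i$. Before the decrements at node $a$, the two counters of $i$ are $A+\bar v_i$ and $A+v_i$ for a common integer $A$. Before the decrements at node $a+1$, their difference is therefore
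$$(A+v_i-\theta_a)_++\bar v_i-(A+\bar v_i-\theta_a)_+ .$$
There are three cases.

- If $\bar v_i=0$, the difference lies in $\{0,v_i\}$.
- If $\bar v_i=v_i=1$, it equals $1$.
- If $\bar v_i=1$ and $v_i=0$, it lies in $\{0,1\}$.

From this point on, both runs apply the same non-decreasing 1-Lipschitz integer maps to the counter, by (2). At the root, the difference is thus a 0/1 vector supported on the at most $2m$ items of $v$ and $\bar v$. The guarantee of $M$ and Lemma 2.3(1) complete the proof. ∎

**Corollary 4.2 (Total error).** *Let $\varepsilon\le1$ and $\delta\le1/20$. There is an $(\varepsilon,\delta)$-DP algorithm for merged streams whose summaries, including the current block, use $K^*=k+O(m\log(1/\delta)\log(n/\delta)/\varepsilon)$ counters. Its maximum error is at most $E_k(H)+\alpha$, where one may take*

1. *$\alpha=O(\sqrt{m\log(1/\delta)\log(K^*/\delta)}/\varepsilon)$ with probability at least $1-\delta$, for every $m$;*
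2. *$\alpha=O(\log(1/\delta)/\varepsilon)$ with probability one, if $m=1$;*
3. *$\alpha=O(\sqrt{m\log(1/\delta)}/\varepsilon)$ with probability one, if $m$ exceeds an absolute constant and $\ln(1/\delta)\le m/\ln^3m$.*

*Proof.* Split $\varepsilon$ and $\delta$ into three equal parts in Theorem 4.1. For (1), take $M$ from Lemma 2.4 with $\Delta=\sqrt{2m}$ and $s=2m$. For (2), use truncated geometric noise with parameters $(\varepsilon/6,\delta/6)$ on each entry, since at most two entries change. For (3), use the noise of Dagan and Kur for $2m$ queries. ∎

Both terms are needed. An output with at most $K^*$ non-zero entries has error at least $N/(K^*+1)$ on $K^*+1$ equally frequent items. The first term is therefore optimal in the worst case up to a factor $1+o(1)$ when $K^*=(1+o(1))k$. The values of $\alpha$ in (2) and (3) match, up to constants, the lower bounds of [3] and [20] in the parameter ranges where those apply. Neither lower bound restricts the working memory.

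## 5 A Deterministic Sketch for One Stream

Lossy Counting [16] subtracts from all counters according to a clock that depends only on the length of the stream. Such a clock is stable, but it costs a logarithmic factor in space and does not adapt to the tail of the histogram. We read the clock from a second sketch instead. It is twice the average of the $w$ smallest counters of a SpaceSaving sketch [17]. Averaging makes the clock insensitive, and we show that it still advances fast enough to keep the space small.

Let $\Lambda\ge1$ be an integer, and consider streams with $N\le k2^\Lambda$. Set
$$\kappa=2k+2,\qquad w=\lfloor k/\Lambda\rfloor+1 .$$

We represent SpaceSaving by a vector $y\in\mathbb N^{\mathcal U}$ in which all but finitely many entries equal the minimum, called the *floor*. Write $y^{(j)}$ for the $j$-th largest entry, and let
$$\operatorname{top}_j(y)=y^{(1)}+\dots+y^{(j)},\qquad \operatorname{low}(y)=\operatorname{top}_\kappa(y)-\operatorname{top}_{\kappa-w}(y).$$

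> **Algorithm 2: The clocked sketch**
>
> Start with $y=0$, $c=0$ and $\Theta_0=0$. For the $t$-th user $X_t$:
> 1. For each item $i$ of $X_t$, in a fixed order, increase $y_i$ by one and then raise every entry smaller than $y^{(\kappa)}$ to $y^{(\kappa)}$.
> 2. Set $\Theta_t\leftarrow\frac2w\operatorname{low}(y)$.
> 3. Set $c\leftarrow\big(c+X_t-(\Theta_t-\Theta_{t-1})\big)_+$.
>
> The result is $c$.

After each update in step 1, the floor equals $y^{(\kappa)}$. We store the floor and the at most $\kappa-1$ entries above it. The entries of $c$ are multiples of $1/w$.

**Theorem 5.1.** *On streams with $N\le k2^\Lambda$, Algorithm 2 keeps at most $5k+2$ item counters between users, and $c$ meets the Misra–Gries error bound. If two such streams differ by the insertion of one user, their results satisfy*
$$\|c-c'\|_2\le\sqrt m+\frac{6m\Lambda}{\sqrt k}.$$

We first record three properties of step 1. They are closely related to the analyses of neighboring sketches in [11, 15].

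**Lemma 5.2.** *An update with item $i$ has the following properties.*

1. *It decreases no entry and increases $y_i$ by at least one.*
2. *It preserves the entrywise order between two states.*
3. *It increases $\operatorname{top}_\kappa(y)$ by exactly one.*

*Proof.* Part (1) is immediate, and (2) holds because $y^{(\kappa)}$ is monotone in $y$. For (3), we have $y_i\ge y^{(\kappa)}$ before the update, so some set of $\kappa$ largest entries contains $i$. The increment thus adds exactly one to $\operatorname{top}_\kappa$. Raising entries to $y^{(\kappa)}$ does not change the $\kappa$ largest values. ∎

Let $y_t$, $c_t$ and $H_t$ be the two states and the exact histogram after $t$ users. Lemma 5.2 shows that $y_t\ge H_t$, that $\operatorname{top}_\kappa(y_t)=\|H_t\|_1$, and that $\Theta_t$ is non-decreasing. Induction on step 3 gives
$$c_{t,i}=\max_{0\le s\le t}\big[(H_{t,i}-H_{s,i})-(\Theta_t-\Theta_s)\big]. \tag{3}$$

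The next lemma says that items which end at the floor must have advanced the clock.

**Lemma 5.3.** *Let $I$ be a set of $w$ items that are at the floor of $y_t$. Then for every $s\le t$,*
$$\sum_{i\in I}(H_{t,i}-H_{s,i})\le\operatorname{low}(y_t)-\operatorname{low}(y_s).$$

*Proof.* Let $y^{-I}$ be $y$ with the entries in $I$ removed, and define
$$F(y)=\operatorname{top}_\kappa(y)-\operatorname{top}_{\kappa-w}(y^{-I}).$$
We always have $F(y)\ge\operatorname{low}(y)$. Equality holds for $y_t$, because removing finitely many entries at the floor changes no order statistic.

Consider one update. It increases $\operatorname{top}_\kappa(y)$ by one. The increment leaves $\operatorname{top}_{\kappa-w}(y^{-I})$ unchanged if the item is in $I$, and increases it by at most one otherwise. After the increment, at least $\kappa-w$ entries outside $I$ are at least $y^{(\kappa)}$. Raising the floor therefore does not change $\operatorname{top}_{\kappa-w}(y^{-I})$.

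So $F$ never decreases, and it grows by one at each occurrence of an item of $I$. The left side of the claim is at most $F(y_t)-F(y_s)\le\operatorname{low}(y_t)-\operatorname{low}(y_s)$. ∎

*Proof of Theorem 5.1.* We prove the three claims in turn.

*Accuracy.* By (3), $H_{t,i}-\Theta_t\le c_{t,i}\le H_{t,i}$. Let $0\le j\le k$, so that $j\le\kappa-w$. The average of the last $w$ of the $\kappa$ largest entries is at most the average of the last $\kappa-j$. Together with $y_t\ge H_t$, this gives
$$\Theta_t\le2\,\frac{\operatorname{top}_\kappa(y_t)-\operatorname{top}_j(y_t)}{\kappa-j}\le\frac{2R_j(H_t)}{2k+2-j}\le\frac{R_j(H_t)}{k+1-j}.$$

*Space.* At most $2k+1$ items are above the floor of $y_t$. Let $J$ be the set of items at the floor with $c_{t,i}>0$. By (3), each $i\in J$ has a time $s_i\le t$ with
$$f_i:=H_{t,i}-H_{s_i,i}>\Theta_t-\Theta_{s_i}\ge0 .$$
The integer $f_i$ satisfies $1\le f_i\le y_t^{(\kappa)}\le N/\kappa<2^\Lambda$.

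Suppose that a set $I\subseteq J$ of $w$ items has all its values $f_i$ in one interval $[2^a,2^{a+1})$. Let $i^*\in I$ have the smallest time, and put $s=s_{i^*}$. Lemma 5.3 gives
$$w2^a\le\sum_{i\in I}(H_{t,i}-H_{s,i})\le\frac w2(\Theta_t-\Theta_s)<\frac w2f_{i^*}<w2^a,$$
a contradiction. There are $\Lambda$ such intervals, so $|J|\le(w-1)\Lambda\le k$. Hence $\|c_t\|_0\le3k+1$. With the $2k+1$ counters of $y$, the total is at most $5k+2$.

*Sensitivity.* Let the primed stream contain the extra user $v$. An empty user does not change the state, so we may align the streams by inserting one into the unprimed stream. By Lemma 5.2, at every time $t$,
$$y'_t\ge y_t\qquad\text{and}\qquad\operatorname{top}_\kappa(y'_t)-\operatorname{top}_\kappa(y_t)\le m .$$
The differences between the first $\kappa$ order statistics are thus non-negative and sum to at most $m$. It follows that
$$0\le\Theta'_t-\Theta_t\le\rho:=\frac{2m}w\le\frac{2m\Lambda}k\qquad\text{for all }t .$$
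Each term in the maximum in (3) therefore changes by at most $v_i+\rho$ in absolute value, and so $|c'_i-c_i|\le v_i+\rho$. The difference $c'-c$ has at most $6k+2\le8k$ non-zero entries. Hence
$$\|c'-c\|_2\le\sqrt m+\rho\sqrt{8k}\le\sqrt m+6m\Lambda/\sqrt k .\qquad∎$$

The sensitivity is at most $7\sqrt m$ for $k\ge m\Lambda^2$, and it is $(1+o(1))\sqrt m$ for $k\gg m\Lambda^2$. The leading constant is optimal: for $m\le k$, a sketch with the Misra–Gries error bound is exact on the empty stream and on a single user. The sketch can be released by Lemma 2.4 with $s=3k+1$.

For $k\ge m\Lambda$ the bound is at most $7\sqrt{m\Lambda}$. For smaller $k$, the privacy-aware sketch of [15] has sensitivity $\sqrt k\le\sqrt{m\Lambda}$. So sensitivity $O(\sqrt{m\Lambda})$ is achievable for every $k$.

## 6 Numerical Comparison

We evaluate our formulas at the parameters of [14], namely $k=51914$ and a total budget of $(0.35,10^{-5})$. We take $m=1$ and $n=10^{12}$, and release with truncated geometric noise.

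The schedule receives the budget $(0.15,\,5\cdot10^{-6})$. For batches, the release receives the rest. For streams, the block lengths receive $(0.01,10^{-6})$, and each of the two changed entries receives $(0.095,\,2\cdot10^{-6})$.

| Method | Counters | Threshold |
|---|---|---|
| Merged Misra–Gries with the GSHM (value from [14]) | 51,914 | ≈ 13,950 |
| Merged Misra–Gries with correlated noise [14] | 51,914 | ≈ 7,860 |
| LMG, merged batches | 66,892 | 62 |
| LMG, merged streams (including the current block) | 99,611 | 139 |

With fewer than twice as many counters, the threshold falls by a factor of more than 50. Every row also incurs a sketching error of up to $E_k(H)$. The first two rows hold for all $m$, whereas our space and threshold grow with $m$. The mechanism of [14] remains preferable when $k/m$ is small.

## 7 Extensions

**Scattered contributions.** In Theorem 3.6, the $m$ distinct items of a user may lie in different batches, for example on different machines. The proof uses only that $h'_u\ge h_u$ for all $u$ and that $\sum_u(h'_u-h_u)=v$. The algorithm does not need to know which items belong to the same user.

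**Releasing several nodes.** Suppose that we want to release the summaries at a fixed set $V$ of nodes, with at most $d$ of them on any path to the root. View these summaries as one histogram over $V\times\mathcal U$. For a fixed schedule, Lemma 3.2 shows that adding a user to a batch changes this histogram by a 0/1 vector with at most $md$ ones.

The proof of Theorem 3.6 then applies to any $(md,\varepsilon',\delta')$-histogram mechanism, and the schedule is paid for only once. This covers regional reports in an aggregation hierarchy. It also covers the dyadic intervals used for continual release over $T$ batches, where $d=\lceil\log_2T\rceil+1$.

## 8 Conclusion and Open Problems

A small change to the decrement rule lets a merged Misra–Gries summary be released by any mechanism designed for exact histograms. The price is an additive number of counters that does not depend on $k$. For one stream, a deterministic sketch has asymptotically the $\ell_2$ sensitivity of the exact histogram. This answers the question of Lebeda and Tětek up to constants for $k\ge m\log^2(2+N/k)$, and up to a factor $O(\sqrt{\log(2+N/k)})$ for all $k$.

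Three questions remain.

1. Can $O(k)$ counters give $\ell_2$ sensitivity $O(\sqrt m)$ when $k/m$ is smaller than $\log^2(N/k)$?
2. Can a deterministic summary have this sensitivity under arbitrary merges?
3. Does an analogue of Theorem 3.6 hold under pure differential privacy?

## References

[1] P. K. Agarwal, G. Cormode, Z. Huang, J. M. Phillips, Z. Wei, K. Yi. Mergeable summaries. *ACM Transactions on Database Systems*, 2013.

[2] J. D. Andersson, A. Chaturvedi, M. Henzinger, R. Safavi. Edit-neighboring data streams and privacy under continual observation. arXiv:2607.20727, 2026.

[3] V. Balcer, S. Vadhan. Differential privacy on finite computers. *Journal of Privacy and Confidentiality*, 2019.

[4] R. Berinde, P. Indyk, G. Cormode, M. J. Strauss. Space-optimal heavy hitters with strong error bounds. *ACM Transactions on Database Systems*, 2010.

[5] T.-H. H. Chan, M. Li, E. Shi, W. Xu. Differentially private continual monitoring of heavy hitters from distributed streams. *PETS*, 2012.

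[6] E. Cohen, X. Lyu. The target-charging technique for privacy accounting across interactive computations. arXiv:2302.11044, 2023.

[7] Y. Dagan, G. Kur. A bounded-noise mechanism for differential privacy. *COLT*, 2022. arXiv:2012.03817.

[8] D. Desfontaines, J. Voss, B. Gipson, C. Mandayam. Differentially private partition selection. *Proceedings on Privacy Enhancing Technologies*, 2022.

[9] C. Dwork, A. Roth. The algorithmic foundations of differential privacy. *Foundations and Trends in Theoretical Computer Science*, 2014.

[10] A. Gupta, K. Ligett, F. McSherry, A. Roth, K. Talwar. Differentially private combinatorial optimization. *SODA*, 2010.

[11] R. Holland. An iconic heavy hitter algorithm made private. arXiv:2512.17295, 2025.

[12] H. Kaplan, Y. Mansour, U. Stemmer. The sparse vector technique, revisited. *COLT*, 2021. arXiv:2010.00917.

[13] A. Korolova, K. Kenthapadi, N. Mishra, A. Ntoulas. Releasing search queries and clicks privately. *WWW*, 2009.

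[14] C. J. Lebeda, L. Retschmeier. The correlated Gaussian sparse histogram mechanism. arXiv:2412.10357, 2024.

[15] C. J. Lebeda, J. Tětek. Better differentially private approximate histograms and heavy hitters using the Misra-Gries sketch. *PODS*, 2023. Full version in *ACM Transactions on Database Systems*, 2025. arXiv:2301.02457.

[16] G. S. Manku, R. Motwani. Approximate frequency counts over data streams. *VLDB*, 2002.

[17] A. Metwally, D. Agrawal, A. El Abbadi. Efficient computation of frequent and top-k elements in data streams. *ICDT*, 2005.

[18] J. Misra, D. Gries. Finding repeated elements. *Science of Computer Programming*, 1982.

[19] R. Pagh, M. Thorup. Improved utility analysis of private CountSketch. *NeurIPS*, 2022.

[20] T. Steinke, J. Ullman. Between pure and approximate differential privacy. *Journal of Privacy and Confidentiality*, 2016.

[21] A. Wilkins, D. Kifer, D. Zhang, B. Karrer. Exact privacy analysis of the Gaussian sparse histogram mechanism. *Journal of Privacy and Confidentiality*, 2024.
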